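\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem*{Rem*}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\msA}{\mathscr{A}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mbX}{\mathbf{X}}
\newcommand{\mbn}{\mathbf{n}}
\newcommand{\act}{\blacktriangleright}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

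\title{The invariant state on $q$-deformed twisted adjoint orbits by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Commer described the von Neumann algebra of a $q$-deformed twisted adjoint orbit of a compact semisimple Lie group, and expressed its invariant state as a sum of weighted traces. We give a short proof of both results which is uniform in the root system and the twisting datum. It rests on the modular condition for the state and on its invariance under the rank one quantum subgroups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $U$ be a connected, simply connected compact Lie group with maximal torus $T$, Weyl group $W$ and complexification $G$. A twisting datum $\nu=(\tau,\epsilon)$ consists of an involution of the Dynkin diagram and a real label at each vertex. When the labels are signs, $\nu$ is the Vogan diagram of a real form $G_\nu$, and the $U$-orbits in $G_\nu\backslash G$ include a compact symmetric space. Vanishing labels lead to flag manifolds. The ambient space of these orbits was quantized in \cite{DCM20} as a $*$-algebra $\mcO_q(Z_\nu)$ with a coaction of $\mcO_q(U)$. A quantum orbit is obtained by fixing a character $x$ of the invariant subalgebra. It has a unique invariant state, and hence a von Neumann algebra $L^\infty_q(O_x^\nu)$.

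Our aim is to give a simple proof of the main theorem of \cite{DC20}, which computes this algebra and this state. The mechanism can be seen for $U=SU(2)$ and $\epsilon<0$, where the orbit is a Podle\'s sphere \cite{Pod87}. Put $t=q^2$. The height function $z$ on the sphere has eigenvalues $t^j\lambda$ and $t^j\lambda'$ for $j\geq0$, with $\lambda'<0<\lambda$. The modular condition forces the invariant state to give them masses $ct^j|\lambda|$ and $c't^j|\lambda'|$. The element $(1+t)z-\lambda-\lambda'$ has spin one, so its integral vanishes. After summing two geometric series, this says that $c=c'$.

In higher rank we do not list the representations first. We work in $L^\infty_q(O_x^\nu)$ and regard the highest weight as a central observable. We show that its symmetric functions under a simple reflection are invariant under the corresponding quantum $SU(2)$. By ergodicity only finitely many highest weights occur, and they are linked by sign-changing simple reflections. Each link is then handled by the computation above. The result is as follows, where $T^\nu$ is the group of $\tau$-fixed points of $T$.

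\begin{Theorem*}[Theorem \ref{TheoMain}; {\cite[Theorems 6.1 and 6.5]{DC20}}]
Let $x$ be admissible, with positive highest weight $\lambda_x$. Let $W_\nu^+\subseteq W_\nu\subseteq W$ be the Weyl groups attached to $\nu$, and let $W_\nu^-$ be the distinguished set of representatives for $W_\nu/W_\nu^+$. Then
\[
L^\infty_q(O_x^\nu)\cong\Big(\bigoplus_{w\in W_\nu^-}B(\Hsp_{w\cdot\lambda_x})\Big)\vt L^\infty(T/T^\nu),
\]
and the invariant state is the normalization of $\big(\bigoplus_w\Tr(A_w\,-)\big)\otimes\int_{T/T^\nu}$. Here $A_w$ is the absolute value of the element $a_\rho\in\mcO_q(Z_\nu)$ in the highest weight representation $\Hsp_{w\cdot\lambda_x}$.
\end{Theorem*}

\begin{Rem*}
\begin{enumerate}
\item The proof in \cite{DC20} uses a twisted Harish-Chandra formula, the representation theory of $\mcO_q(U)$ from \cite{LS91}, fusion rules, unitarity computations in rank two, the twining character formula, and an inequality which is checked case by case on Vogan diagrams. None of these is needed here, and no result of \cite{DC20} is assumed. Besides textbook facts on root systems and operator algebras, we use the construction of $\mcO_q(Z_\nu)$ and the coamenability of $U_q$.
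\item Several ingredients are taken from \cite{DC20}, and are proved again below. They are the modular condition with its proof (Lemma \ref{LemKMS}), the rank one elements of Section \ref{SecRankOne}, and the statement of Lemma \ref{LemCosets}. Reduction to rank one subgroups goes back to \cite{LS91}. The identity \eqref{EqPearson} is the $q$-difference equation of the Jackson integral which describes the invariant state of a Podle\'s sphere \cite{NM90}. What we add is its use over the rank one fixed point algebras, and the ergodicity argument of Section \ref{SecCentre}.
\item For the Haar state of $U_q$ the formula is due to Reshetikhin and Yakimov \cite{RY01}. Tomatsu \cite[Section 3]{Tom15} obtained it from the modular group. That passage from the modular group to a weighted trace is also used in \cite{DC20}, and in Proposition \ref{PropBlock}. For later work on the representation theory in type $A$, see \cite{DCMo24,Mo25}.
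\item The formula for the state is proved in \cite{DC20} for labels in $\{-1,0,1\}$. We do not need this normalization. Theorem \ref{TheoGeneral} also covers characters $x$ which are not admissible.
\end{enumerate}
\end{Rem*}

The paper is organized as follows. The \emph{first section} contains the Weyl group combinatorics, which serves only to label the summands. The \emph{second section} introduces $\mcO_q(Z_\nu)$ and its rank one elements. The \emph{third section} studies the invariant state and the rank one fixed point algebras. In the \emph{fourth section} we apply ergodicity to the highest weights, and in the \emph{fifth section} we prove the main theorem.

\section{Twisting data}

We write $\Delta$ for the root system, $\alpha_r$ ($r\in I$) for the simple roots and $\varpi_r$ for the fundamental weights, and we put $\rho=\sum_r\varpi_r$. The root and weight lattices are $Q\subseteq P$, and $P^+$ is the dominant cone. The value of $\omega\in P$ at $g\in T$ is $g^\omega$. For $J\subseteq I$, the parabolic subsystem and its Weyl group are $\Delta_J$ and $W_J$. We fix $0<q<1$ and a $W$-invariant inner product, and put
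\[
q_r=q^{(\alpha_r,\alpha_r)/2},\qquad t_r=q_r^2=q^{(2\rho,\alpha_r)}.
\]

\subsection{The Weyl groups of a twisting datum}

\begin{Def}
A \emph{twisting datum} $\nu=(\tau,\epsilon)$ consists of an involution $\tau$ of the Dynkin diagram, acting isometrically, and real numbers $\epsilon_r=\epsilon_{\tau r}$ with $\epsilon_r\geq0$ whenever $\tau r\neq r$.
\end{Def}

These are the ungauged twisting data of \cite{DC20}. Fix one. Let $J=\{r\mid\epsilon_r\neq0\}$, and extend $\alpha_r\mapsto\epsilon_r$ to a homomorphism $\epsilon:\Z\Delta_J\to\R^\times$. A superscript $\tau$ denotes fixed points.

Put $W_\nu=W^\tau\cap W_J$ and $\alpha_+=\frac12(\alpha+\tau\alpha)$. By \cite[Theorem 32]{Ste67}, restriction to the $\tau$-fixed subspace identifies $W_\nu$ with the Weyl group of the folded root system $\hat\Delta_J=\{\alpha_+\mid\alpha\in\Delta_J\}$, whose simple roots are the $(\alpha_r)_+$ with $r\in J$.

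\begin{Def}
A root $\beta\in\hat\Delta_J$ is \emph{$\nu$-compact} if $\beta\notin Q$, or if $\beta\in Q$ and $\epsilon(\beta)>0$. The reflections in the $\nu$-compact roots generate the group $W_\nu^+\subseteq W_\nu$.
\end{Def}

The condition $\beta\notin Q$ says that some $(\alpha_r)_+$ with $\tau r\neq r$ has an odd coefficient in $\beta$, which is how it is phrased in \cite{DC20}.

\subsection{Sign-changing reflections}

Let $\mbX$ be the space of $\tau$-invariant homomorphisms $\lambda:P\to\R^\times$ with $\lambda(\varpi_r)>0$ whenever $\tau r\neq r$. We call $\lambda$ \emph{positive} if all its values are positive. The group $W'=W_{J^\tau}\subseteq W_\nu$ acts on $\mbX$ by the dot action
\begin{equation}\label{EqDot}
(w\cdot\lambda)(\omega)=\epsilon(\omega-w^{-1}\omega)\,q^{(2\rho,\omega-w^{-1}\omega)}\lambda(w^{-1}\omega).
\end{equation}
A simple reflection $s_r\in W'$ multiplies $\lambda(\varpi_r)$ by $t_r\epsilon_r\lambda(\alpha_r)^{-1}$, and does not change the other $\lambda(\varpi_s)$. If this factor is negative, we call $\lambda\mapsto s_r\cdot\lambda$ a \emph{sign change}.

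\begin{Def}
The set $W_\nu^-$ consists of the products $s_{r_k}\cdots s_{r_1}$, with $k\geq0$ and $r_i\in J^\tau$, in which each factor acts as a sign change when the product is applied to a positive $\lambda$.
\end{Def}

\begin{Lem}\label{LemCosets}
The set $W_\nu^-$ is a set of representatives for $W_\nu/W_\nu^+$. For positive $\lambda$, the characters $\sgn(w\cdot\lambda)$ with $w\in W_\nu^-$ are distinct.
\end{Lem}

\begin{proof}
Let $W'_c$ be the Weyl group of $\Delta'_c=\{\alpha\in\Delta_{J^\tau}\mid\epsilon(\alpha)>0\}$, and let $\mathcal C$ be the fundamental chamber of $\Delta_{J^\tau}$. By \eqref{EqDot}, $s_r$ is a sign change at $w\cdot\lambda$ exactly when $\epsilon(w^{-1}\alpha_r)<0$. The root $w^{-1}\alpha_r$ defines the wall between $w^{-1}\mathcal C$ and $(s_rw)^{-1}\mathcal C$. So $w\in W_\nu^-$ if and only if some gallery from $\mathcal C$ to $w^{-1}\mathcal C$ crosses no wall of $\Delta'_c$, that is, if and only if both lie in the same chamber of $\Delta'_c$. Hence $W_\nu^-$ is a set of representatives for $W'/W'_c$.

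Formula \eqref{EqDot} also gives an action of $W_\nu$ on the $\{\pm1\}$-valued characters of $P^\tau$, if we retain only signs. The trivial character has stabilizer
\[
\Gamma=\{w\in W_\nu\mid\epsilon(\omega-w^{-1}\omega)>0\text{ for all }\omega\in P^\tau\}.
\]
It remains to show that $\Gamma=W_\nu^+$, $\Gamma\cap W'=W'_c$ and $W'\Gamma=W_\nu$.

Let $\beta=\alpha_+$ be $\nu$-compact and $\omega\in P^\tau$. Then $\omega-s_\beta\omega=k\beta\in Q$, where $k=(\omega,\alpha^\vee)(\alpha,\alpha)/(\beta,\beta)$ is an integer since $(\alpha,\alpha)/(\beta,\beta)\in\{1,2,4\}$. If $\beta\notin Q$, then $k$ is even and $\epsilon(2\beta)=\epsilon(\alpha)^2$. So $\epsilon(k\beta)>0$ in both cases, and $W'_c\subseteq W_\nu^+\subseteq\Gamma$.

Choose $h\in\R\Delta_{J^\tau}$ with $\sgn\epsilon(\alpha)=e^{2\pi i(h,\alpha)}$ on $\Delta_{J^\tau}$. If $w\in\Gamma\cap W'$, then $(h-wh,\varpi_r)\in\Z$ for all $r\in J^\tau$. Thus $v\mapsto wv+h-wh$ is an element of the affine Weyl group of $\Delta_{J^\tau}$ which fixes $h$. Such an element is a product of affine reflections fixing $h$ \cite[V.3.3]{Bou68}. Their linear parts are reflections $s_\alpha$ with $(h,\alpha)\in\Z$, so $w\in W'_c$.

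Finally, the $s_\beta$ with $\beta\in\hat\Delta_J\setminus Q$ generate a normal subgroup $W''$ of $W_\nu$, contained in $W_\nu^+$. Every simple reflection of $W_\nu$ lies in $W'$ or $W''$. So $W_\nu=W'W''$ and $\Gamma=(\Gamma\cap W')W''=W'_cW''\subseteq W_\nu^+$.
\end{proof}

\section{The $*$-algebra $\mcO_q(Z_\nu)$}

\subsection{Generators and relations}

The Hopf $*$-algebra $U_q(\mfu)$ is generated by the self-adjoint grouplike elements $K_\omega$ and the $E_r,E_r^*$, with $\Delta(E_r)=E_r\otimes1+K_{\alpha_r}\otimes E_r$. Its antipode satisfies $S^2(X)=K_{2\rho}^{-1}XK_{2\rho}$.

Let $\msA=\mcO_q(Z_\nu^{\mathrm{reg}})$ be the unital $*$-algebra generated by elements $a_\omega$ ($\omega\in P$) and $x_r$ ($r\in I$), subject to the quantum Serre relations for the $x_r$ and to
\begin{gather}
a_0=1,\qquad a_\omega a_\chi=a_{\omega+\chi},\qquad a_\omega^*=a_{\tau\omega},\qquad a_\omega x_r=q^{-(\omega+\tau\omega,\alpha_r)}x_ra_\omega,\nonumber\\
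x_rx_s^*-q^{-(\alpha_r,\alpha_s)}x_s^*x_r=\frac{\delta_{r,s}-\delta_{r,\tau s}\,\epsilon_r\kappa_r\,a_{-\alpha_s}}{q_r^{-1}-q_r},\label{EqCross}
\end{gather}
where $\kappa_r=q^{\|\alpha_r-\tau\alpha_r\|^2/4}$. It is graded by $\wt(x_r)=-\wt(x_r^*)=\alpha_r$ and $\wt(a_\omega)=\omega-\tau\omega$. For homogeneous $f$ we have
\begin{equation}\label{EqComm}
a_\omega f=q^{-(\omega+\tau\omega,\wt f)}fa_\omega,
\end{equation}
and we put $K_\omega\act f=q^{(\omega,\wt f)}f$, $g\act f=g^{\wt f}f$ for $g\in T$, and
\[
E_r\act f=x_rf-(K_{\alpha_r}\act f)x_r,\qquad E_r^*\act f=x_r^*f-(K_{\alpha_r}\act f)x_r^*.
\]

We recall the construction from \cite[Section 2]{DCM20}, with the generators normalized as in \cite[Section 3]{DC20}. These formulas make $\msA$ a $U_q(\mfu)$-module $*$-algebra. The subspace
\[
\mcO=\mcO_q(Z_\nu)=\sum_{\varpi\in P^+}U_q(\mfu)\act a_\varpi
\]
is a $*$-subalgebra and a sum of finite-dimensional modules. The action on it therefore integrates to a coaction $\delta:\mcO\to\mcO\otimes\mcO_q(U)$. By the formulas for the action, invariant elements are central.

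\subsection{Rank one elements}\label{SecRankOne}

For $r\in I$, define
\[
(z_r,D_r)=\begin{cases}(a_{\varpi_r},\ t_r\epsilon_ra_{2\varpi_r-\alpha_r})&\text{if }\tau r=r,\\(a_{\varpi_r+\varpi_{\tau r}},\ 0)&\text{if }\tau r\neq r,\end{cases}
\]
\[
y_r=q_r^{-3/2}(1-t_r)x_rz_r,\qquad C_r=(y_r^*y_r+z_r^2+D_r)z_r^{-1},\qquad R_r(\zeta)=\zeta^2-C_r\zeta+D_r.
\]
The elements $z_r=z_{\tau r}$, $D_r$ and $C_r$ are self-adjoint of weight zero, and commute with each other. We have $a_\rho=\prod_{r\in I/\tau}z_r$, and $D_r$ is a multiple of a monomial in the $z_s$ with $s\notin\{r,\tau r\}$. These $z_s$ commute with $x_r$. When $r$ is fixed, we drop it from the notation.

\begin{Lem}\label{LemRankOne}
The elements $y$ and $C$ lie in $\mcO$, and $C$ and $D$ commute with $x_r$ and $x_r^*$. Moreover
\begin{equation}\label{EqSphere}
yz=tzy,\qquad y^*y=-R(z),\qquad yy^*=-R(tz),
\end{equation}
and for each polynomial $h$,
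\begin{equation}\label{EqDiff}
E_r\act(h(z)y^*)=\frac{q_r^{-1/2}}{1-t}\cdot\frac{R(z)h(z)-R(tz)h(tz)}{z}.
\end{equation}
\end{Lem}

\begin{proof}
The first two relations in \eqref{EqSphere} are immediate. Relation \eqref{EqCross} for $s=r$ becomes $yy^*=ty^*y+(1-t)(tz^2-D)$, which is the third. From $y(y^*y)=(yy^*)y$ we get $yCz=Cyz$, so $C$ commutes with $x_r$, and hence with $x_r^*$. For \eqref{EqDiff}, substitute $x_r=q_r^{3/2}(1-t)^{-1}yz^{-1}$ in $x_rh(z)y^*-t^{-1}h(z)y^*x_r$ and use \eqref{EqSphere}.

Since $E_r\act z=(1-t^{-1})x_rz$, we have $y\in\mcO$. For $h=1$, the right side of \eqref{EqDiff} is a non-zero multiple of $(1+t)z-C$, so $C\in\mcO$.
\end{proof}

For $\lambda\in\mbX$, let $\lambda_r$ and $D_r(\lambda)$ be the values of $z_r$ and $D_r$ under $a_\omega\mapsto\lambda(\omega)$. The $\lambda_r$ with $r\in I/\tau$ are coordinates on $\mbX$. For $r\in J^\tau$, the reflection $s_r$ replaces $\lambda_r$ by $D_r(\lambda)/\lambda_r$. It is a sign change exactly when $D_r(\lambda)<0$. For $r\notin J^\tau$ we have $D_r=0$.

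\subsection{Highest weight representations}

By the defining relations, we can move the $x_r^*$ to the left and the $x_r$ to the right in any word. So for each $f\in\mcO$ there is $n\in\N$ with
\begin{equation}\label{EqTri}
fa_\rho^n\in\operatorname{span}\{y_{r_1}^*\cdots y_{r_k}^*\,a_\varpi\,y_{s_1}\cdots y_{s_l}\mid k,l\geq0,\ \varpi\in P^+\}.
\end{equation}
All representations below are non-zero bounded $*$-representations on Hilbert spaces.

\begin{Def}
Let $\lambda:P\to\C^\times$ be a homomorphism. A \emph{highest weight representation} $(\pi_\lambda,\Hsp_\lambda)$ of $\mcO$ is a representation with a cyclic unit vector $\xi_\lambda$ such that $y_r\xi_\lambda=0$ for all $r$ and $a_\varpi\xi_\lambda=\lambda(\varpi)\xi_\lambda$ for all $\varpi\in P^+$.
\end{Def}

By \eqref{EqTri}, the state of $\xi_\lambda$ depends only on $\lambda$, so $\pi_\lambda$ is unique if it exists. Again by \eqref{EqTri}, the space $V_\lambda=\pi_\lambda(\mcO)\xi_\lambda$ is spanned by the vectors $y_{r_1}^*\cdots y_{r_k}^*\xi_\lambda$, on which $a_\rho$ acts as $t_{r_1}\cdots t_{r_k}\lambda(\rho)$. Hence
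\[
A_\lambda=|\pi_\lambda(a_\rho)|
\]
is compact and injective, with top eigenspace $\C\xi_\lambda$. In particular $\pi_\lambda$ is irreducible and determines $\lambda$.

\section{Rank one symmetries of the invariant state}

\subsection{The invariant state}

Let $h_U$ be the Haar state of $\mcO_q(U)$, and let $\mathbb E=(\id\otimes h_U)\delta$ be the projection of $\mcO$ onto its invariants. For a $*$-character $x$ of the invariants, an \emph{$x$-representation} is a representation of $\mcO$ in which they act through $x$.

\begin{Def}
The character $x$ is \emph{admissible} if there is an irreducible $x$-representation in which $a_\rho$ is injective and $a_{\varpi_r}\geq0$ for all $r\in I^\tau$.
\end{Def}

The admissible characters form the set $G_{\nu,q}\backslash G_{\R,q}/U_q$ of \cite{DC20}. There, the above representations are first convolved with representations of $\mcO_q(U)$, and one passes to representations weakly contained in the result. Neither step changes the character of the invariants.

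\emph{From now on we fix $x$, and assume only that $a_\rho$ is non-zero in some $x$-representation.} The invariant state of the orbit is $\varphi=x\circ\mathbb E$, and $M=L^\infty_q(O_x^\nu)$ is the von Neumann algebra generated by $\mcO$ on the GNS space $(\Hsp,\Omega)$ of $\varphi$. We use the same symbol for an element of $\mcO$ and its image in $M$.

Let us recall why this makes sense. By coamenability \cite[Theorem 2.7.14]{NT13}, the C$^*$-completion $C(U_q)$ has a faithful Haar state and a bounded counit $\varepsilon$. If $\pi$ is an $x$-representation and $\tilde\pi=(\pi\otimes\id)\delta$, then $(\id\otimes h_U)\tilde\pi=\varphi(\cdot)1$. So $\varphi$ is a faithful state on the norm closure of $\tilde\pi(\mcO)$, and its GNS representation is an $x$-representation with the same norm as $\tilde\pi$. As $\pi=(\id\otimes\varepsilon)\tilde\pi$, we obtain
\begin{equation}\label{EqNorm}
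\|\pi(f)\|\leq\|f\|_M,\qquad f\in\mcO.
\end{equation}
In particular $a_\rho\neq0$ in $M$.

\begin{Lem}\label{LemKMS}
The state $\varphi$ is faithful on $M$, and for homogeneous $f\in\mcO$ and $m\in M$,
\begin{equation}\label{EqKMS}
\varphi(fm)=q^{-(2\rho,\wt f)}\varphi(mf).
\end{equation}
\end{Lem}

\begin{proof}
By normality we may take $m\in\mcO$ homogeneous. For $f=a_\varpi$, both sides vanish unless $\wt m=\tau\varpi-\varpi$, and then $a_\varpi$ and $m$ commute by \eqref{EqComm}. Invariance gives $\varphi((X\act f)m)=\varphi(f(S(X)\act m))$ for $X\in U_q(\mfu)$. Hence
\[
\varphi((X\act a_\varpi)m)=\varphi(a_\varpi(S(X)\act m))=\varphi((S(X)\act m)a_\varpi)=\varphi(m(S^2(X)\act a_\varpi)).
\]
For homogeneous $X$ this is \eqref{EqKMS} with $f=X\act a_\varpi$, and such elements span $\mcO$.

If $m\Omega=0$, then $\|mf\Omega\|^2$ is a multiple of $\varphi(m^*mff^*)=0$ for every homogeneous $f$. So $m=0$.
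\end{proof}

Let $M_0\subseteq M$ be the von Neumann algebra generated by the elements of weight zero. By normality, every $n\in M_0$ satisfies
\begin{equation}\label{EqMZero}
\varphi(nm)=\varphi(mn)\quad(m\in M),\qquad\varphi(fn)=0\quad(f\in\mcO\text{ homogeneous},\ \wt f\neq0).
\end{equation}

\subsection{The rank one fixed point algebras}

Let $\mathcal U_r\subseteq U_q(\mfu)$ be the Hopf $*$-subalgebra generated by $E_r$ and all $K_\omega$. The $\mathcal U_r$-invariants of $\mcO$ are the elements of weight zero which commute with $x_r$ and $x_r^*$. Let $N_r\subseteq M$ be the von Neumann algebra which they generate. It contains $C_r$, $D_r$ and the $z_s$ with $s\notin\{r,\tau r\}$.

\begin{Lem}\label{LemN}
\begin{enumerate}
\item For $n\in N_r$, the functional $\varphi(n\,\cdot)$ on $\mcO$ is $\mathcal U_r$-invariant.
\item $\bigcap_rN_r=\C$.
\item If $p\in N_r$ is a projection, then its central support in $M$ lies in $N_r$.
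\end{enumerate}
\end{Lem}

\begin{proof}
(1) This is clear for invariant $n\in\mcO$, and extends by normality.

(2) If $n\in\bigcap_rN_r$, then $\varphi(n\,\cdot)$ is $U_q(\mfu)$-invariant. So $\varphi(nf)=\varphi(n\mathbb E(f))=\varphi(n)\varphi(f)$ for all $f\in\mcO$, and $n$ is scalar by faithfulness.

(3) Let $F\subseteq\mcO$ be a finite-dimensional submodule. It has a basis $(f_i)$ with $\delta(f_i)=\sum_jf_j\otimes u_{ji}$ and $(u_{ij})$ unitary. Then $n\mapsto\sum_if_inf_i^*$ preserves the $\mathcal U_r$-invariants, and hence preserves $N_r$. The support of $\sum_if_ipf_i^*\in N_r$ is the projection onto the closed span of $Fp\Hsp$. The supremum of these projections over all $F$ is the central support of $p$.
\end{proof}

By (1) and \eqref{EqDiff}, for all $n\in N_r$ and all polynomials $h$ we have
\begin{equation}\label{EqPearson}
\varphi\Big(n\,\frac{R(z)h(z)-R(tz)h(tz)}{z}\Big)=0,
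\end{equation}
where the quotient is a polynomial in $z$, $C$ and $D$. For $h=1$ this is the first moment identity
\begin{equation}\label{EqMoment}
\varphi\big(n((1+t)z-C)\big)=0.
\end{equation}

\begin{Prop}\label{PropInj}
Each $z_r$ is injective on $\Hsp$.
\end{Prop}

\begin{proof}
Let $k$ and $k_D$ be the projections onto $\Ker z$ and $\Ker D$. Apply \eqref{EqPearson} first to $n=D$ and the polynomial $\zeta h(\zeta)$, and then to $n=Ck_D$ and $h$. This gives
\[
\varphi\big(D[R(z)h(z)-tR(tz)h(tz)]\big)=0,\qquad\varphi\big(Ck_D[(z-C)h(z)-t(tz-C)h(tz)]\big)=0.
\]
Both left sides are integrals of $h$ against compactly supported measures, so the identities hold for all bounded Borel functions $h$. For $h=1_{\{0\}}$ they give $\varphi(D^2k)=0$ and $\varphi(C^2k_Dk)=0$. Thus $Dk=0$, and then $Ck=0$. Conversely, on $\Ker C\cap\Ker D$ we have $y^*y=-z^2$, so $z=0$ there.

It follows that $k$ is the projection onto $\Ker C\cap\Ker D$, so $k\in N_r$. As $z_r=z_{\tau r}$, also $k\in N_{\tau r}$. For all other $s$ we have $z_r\in N_s$, so $k\in N_s$. By Lemma \ref{LemN}(2), $k$ is scalar. Since $a_\rho\neq0$, we get $k=0$.
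\end{proof}

\section{Highest weights as central elements}\label{SecCentre}

\subsection{The highest weight projection}

Let $e\in M_0$ be the projection onto $\bigcap_r\Ker y_r$. It commutes with the $a_\varpi$.

\begin{Lem}\label{LemE}
The algebra $eMe$ is generated by the $a_\varpi e$, and $e$ has central support $1$.
\end{Lem}

\begin{proof}
By \eqref{EqTri}, for $f\in\mcO$ some $efe\,a_\rho^n$ is a linear combination of the $a_\varpi e$. The first claim follows since $a_\rho$ is injective.

Let $p\neq0$ be a central projection. By \eqref{EqComm}, $y_r$ multiplies the spectral values of $|a_\rho|$ by $t_r^{-1}$. So all $y_r$ vanish on the non-zero spectral subspace where $|a_\rho|p>(\max_rt_r)\|a_\rho p\|$. Hence $ep\neq0$.
\end{proof}

In particular $eMe$ is abelian, so multiplication by $e$ is an isomorphism from the centre of $M$ onto $eMe$. For $m\in M$, let $\hat m$ be the central element with $\hat me=eme$. The $\hat z_r$ are self-adjoint and injective, and positive when $\tau r\neq r$. The relation $y_r^*y_re=0$ shows that $C_r$ commutes with $e$ and that
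\begin{equation}\label{EqCHat}
\hat C_r\hat z_r=\hat z_r^2+\hat D_r.
\end{equation}

For $\mbn=(n_s)\in\N^{I/\tau}$, put $\Hsp_\mbn=\bigcap_s\Ker(z_s-t_s^{n_s}\hat z_s)$. These spaces are mutually orthogonal. By \eqref{EqComm}, $\Hsp_\mbn$ contains $y_{r_1}^*\cdots y_{r_k}^*e\Hsp$ whenever, for each $s$, exactly $n_s$ of the indices lie in $\{s,\tau s\}$. By \eqref{EqTri}, Lemma \ref{LemE} and the injectivity of $a_\rho$, the latter spaces together span a dense subspace of $\Hsp$. Hence
\begin{equation}\label{EqGrading}
\Hsp=\bigoplus_\mbn\Hsp_\mbn,
\end{equation}
and $\Hsp_\mbn$ is the closed span of those of the spaces which it contains. The operator $y_r$ lowers $n_r$ by one, and vanishes on $\Hsp_\mbn$ if $n_r=0$.

For $\tau r=r$, let $e_r$ be the projection onto the closed span of the $(y_r^*)^je\Hsp$ with $j\geq0$. The next proposition is the key step.

\begin{Prop}\label{PropKey}
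The algebra $N_r$ contains $\hat C_r$ and the $\hat z_s$ with $s\notin\{r,\tau r\}$. If $\tau r=r$, it also contains $e_r$.
\end{Prop}

\begin{proof}
We first claim that if $n\in N_r$ commutes with $e$ and $0\leq n\leq\hat n$, then $\hat n\in N_r$. Indeed, for $b\geq0$ we have
\[
e\,1_{(b,\infty)}(\hat n)\leq1_{(b,\infty)}(n)\leq1_{(b,\infty)}(\hat n).
\]
So $1_{(b,\infty)}(\hat n)$ is the central support of $1_{(b,\infty)}(n)$, and Lemma \ref{LemN}(3) applies.

By \eqref{EqGrading}, the claim applies to the positive and negative parts of $z_s$ for $s\notin\{r,\tau r\}$. Hence $\hat z_s\in N_r$.

Assume that $\tau r=r$. By \eqref{EqGrading}, $e_r$ is the projection onto $\bigcap_{s\neq r}\Ker(z_s-\hat z_s)$, so $e_r\in N_r$. The operators $C_r$ and $\hat C_r$ agree on $e\Hsp$ and commute with $y_r^*$, so $C_re_r=\hat C_re_r$. The claim applies to the positive and negative parts of this element of $N_r$, and gives $\hat C_r\in N_r$.

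Assume that $\tau r\neq r$. Then $z_r\geq0$ and $C_rz_r=z_r^2+y_r^*y_r$, so $C_r\geq0$ and $\hat C_r=\hat z_r$. By the claim, it suffices to show that $C_r\leq\hat z_r$. The spectral subspace $\mathcal K$ where $C_r-\hat z_r>0$ is invariant under $y_r$, and is the sum of its intersections with the $\Hsp_\mbn$. If $\mathcal K\neq0$, choose $0\neq\xi\in\mathcal K\cap\Hsp_\mbn$ with $n_r$ minimal. Then $y_r\xi=0$, so $C_r\xi=z_r\xi=t_r^{n_r}\hat z_r\xi$. This contradicts $\langle\xi,(C_r-\hat z_r)\xi\rangle>0$.
\end{proof}

\subsection{Ergodicity}

Let $B\mapsto p(B)$ be the joint spectral measure of the $\hat z_r$. Using the coordinates $\lambda_r$, we view it as a measure on $\mbX$. Put $p_\lambda=p(\{\lambda\})$ and $\Lambda=\{\lambda\in\mbX\mid p_\lambda\neq0\}$.

By Proposition \ref{PropKey} and \eqref{EqCHat}, $N_r$ contains $p(B)$ whenever $B$ is the preimage of a Borel set under
\[
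\lambda\mapsto\big((\lambda_s)_{s\notin\{r,\tau r\}},\ \lambda_r+D_r(\lambda)/\lambda_r\big).
\]
For $r\notin J^\tau$ this map is the identity. For $r\in J^\tau$ its fibres are the orbits of $s_r$, and choosing the larger value of $\lambda_r$ gives a Borel section. So for Borel sets $B$,
\begin{equation}\label{EqSym}
p(B)\in N_r\qquad\text{if }r\notin J^\tau,\text{ or if }r\in J^\tau\text{ and }s_r\cdot B=B.
\end{equation}

\begin{Prop}\label{PropFinite}
The set $\Lambda$ is finite and $\sum_{\lambda\in\Lambda}p_\lambda=1$. Any two elements of $\Lambda$ are connected by a sequence of sign changes within $\Lambda$.
\end{Prop}

\begin{proof}
By \eqref{EqSym} and Lemma \ref{LemN}(2), $p(B)\in\{0,1\}$ for every $W'$-invariant Borel set $B$. Distinct orbits of the finite group $W'$ have disjoint invariant neighbourhoods. So $p$ is concentrated on a single orbit, which proves the first claim.

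For $\lambda\in\Lambda$ and a unit vector $\xi\in ep_\lambda\Hsp$, we get from \eqref{EqSphere} and \eqref{EqCHat} that
\[
0\leq\|y_r^*\xi\|^2=(1-t_r)(t_r\lambda_r^2-D_r(\lambda)).
\]
Thus $D_r(\lambda)<\lambda_r^2$. If $D_r(\lambda)>0$, this inequality cannot hold at both $\lambda$ and $s_r\cdot\lambda$, since their $r$-th coordinates have product $D_r(\lambda)=D_r(s_r\cdot\lambda)$. So whenever $\lambda$ and $s_r\cdot\lambda$ both lie in $\Lambda$, they differ by a sign change.

Let $\Lambda'\subseteq\Lambda$ be an equivalence class for sign changes within $\Lambda$. By the above, $p(\Lambda')=p(\Lambda'\cup s_r\cdot\Lambda')$ for all $r\in J^\tau$. So $p(\Lambda')\in\bigcap_rN_r$ by \eqref{EqSym}, and $\Lambda'=\Lambda$.
\end{proof}

\section{The von Neumann algebra and its invariant state}

Choose a set $I^*$ of representatives for the two-element orbits of $\tau$ in $I$, and put
\[
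T_*=\{g\in T\mid g^{\varpi_r}=1\text{ for all }r\notin I^*\}.
\]
This torus has coordinates $g^{\varpi_s}$ with $s\in I^*$. It is a complement to $T^\nu$, and we identify it with $T/T^\nu$. Integrals over $T_*$ are for the Haar probability measure.

\subsection{The summands}

\begin{Prop}\label{PropBlock}
Let $\lambda\in\Lambda$. Then $\pi_\lambda$ exists and is an $x$-representation, and the map
\[
\Pi_\lambda:\mcO\to C(T_*,B(\Hsp_\lambda)),\qquad\Pi_\lambda(f)(g)=\pi_\lambda(g\act f)
\]
induces a normal isomorphism $p_\lambda M\cong B(\Hsp_\lambda)\vt L^\infty(T_*)$. The operator $A_\lambda$ is of trace class, and on $p_\lambda M$ we have
\[
\varphi=c_\lambda\Tr(A_\lambda\,-)\otimes\int_{T_*}\qquad\text{for some }c_\lambda>0.
\]
\end{Prop}

\begin{proof}
The projection $e_\lambda=ep_\lambda$ is a joint spectral projection of the $z_re$, so it lies in $M_0$. For $s\in I^*$, write $a_{\varpi_s}=u_sz_s^{1/2}$ with $u_s$ unitary. Then $a_\varpi e_\lambda$ is $\lambda(\varpi)$ times a Laurent monomial in the $u_se_\lambda$. This monomial is trivial only if $\tau\varpi=\varpi$, and every monomial occurs. By \eqref{EqMZero}, $\varphi$ vanishes on the non-trivial ones. Lemma \ref{LemE} and faithfulness now give an isomorphism
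\[
e_\lambda Me_\lambda\cong L^\infty(T_*),\qquad a_\varpi e_\lambda\mapsto\big(g\mapsto\lambda(\varpi)g^{\varpi-\tau\varpi}\big),
\]
under which $\varphi$ becomes $\varphi(e_\lambda)\int_{T_*}$.

By \eqref{EqTri}, for $f\in\mcO$ the element $e_\lambda fe_\lambda$ is a trigonometric polynomial $g\mapsto\psi_g(f)$. Each $\psi_g$ is a state on $\mcO$, bounded for the norm of $M$. Its GNS representation is an $x$-representation with highest weight $\omega\mapsto\lambda(\omega)g^{\omega-\tau\omega}$. So $\pi_\lambda$ exists, and $\psi_g(f)=\langle\xi_\lambda,\pi_\lambda(g\act f)\xi_\lambda\rangle$ by uniqueness. Integrating over $g$, we find
\begin{equation}\label{EqVector}
\varphi(e_\lambda fe_\lambda)=\varphi(e_\lambda)\big\langle\xi_\lambda\otimes1,\Pi_\lambda(f)(\xi_\lambda\otimes1)\big\rangle,
\end{equation}
where $\Pi_\lambda$ acts on $\Hsp_\lambda\otimes L^2(T_*)$.

For homogeneous $f$ we have $\Pi_\lambda(f)=\pi_\lambda(f)\otimes g^{\wt f}$. The polar parts of the $\Pi_\lambda(a_{\varpi_s})$ generate $1\otimes L^\infty(T_*)$, and $\pi_\lambda$ is irreducible. So $\Pi_\lambda(\mcO)''=B(\Hsp_\lambda)\vt L^\infty(T_*)$. Multiplying $f$ on the right by the $a_\varpi$, we also see that $\Pi_\lambda(\mcO)(\xi_\lambda\otimes1)$ is the space of all $V_\lambda$-valued trigonometric polynomials. By \eqref{EqVector}, $\Pi_\lambda$ is therefore equivalent to the representation on $\overline{Me_\lambda\Omega}$, which has central support $p_\lambda$. This gives the isomorphism. It sends $e_\lambda$ to $|\xi_\lambda\rangle\langle\xi_\lambda|\otimes1$.

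Let $f,f'\in\mcO$ be homogeneous, and put $F=\Pi_\lambda(f)(\xi_\lambda\otimes1)$ and $F'=\Pi_\lambda(f')(\xi_\lambda\otimes1)$. Then $fe_\lambda f'^*$ corresponds to the function $g\mapsto|F(g)\rangle\langle F'(g)|$, and $A_\lambda F(g)=|\lambda(\rho)|q^{-(2\rho,\wt f)}F(g)$. By \eqref{EqKMS}, \eqref{EqMZero} and \eqref{EqVector},
\[
\varphi(fe_\lambda f'^*)=q^{-(2\rho,\wt f)}\varphi(e_\lambda f'^*fe_\lambda)=c_\lambda\int_{T_*}\langle F'(g),A_\lambda F(g)\rangle\,dg,\qquad c_\lambda=\frac{\varphi(e_\lambda)}{|\lambda(\rho)|}.
\]
This is the asserted formula on the span of the $fe_\lambda f'^*$. That span is $\sigma$-weakly dense in $p_\lambda M$, and it contains the eigenprojections of $A_\lambda\otimes1$. Hence $c_\lambda\Tr(A_\lambda)\leq1$, and the formula extends by normality.
\end{proof}

\subsection{The constants}

\begin{Prop}\label{PropEqual}
If $\lambda\in\Lambda$ and $\lambda'=s_r\cdot\lambda$ is a sign change, then $\lambda'\in\Lambda$ and $c_{\lambda'}=c_\lambda$.
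\end{Prop}

\begin{proof}
Put $c_{\lambda'}=0$ if $\lambda'\notin\Lambda$. On the vector $(y^*)^j\xi_\lambda\in\Hsp_\lambda$, the operators $z$, $C$ and $A_\lambda$ act as $t^j\lambda_r$, $\lambda_r+\lambda'_r$ and $t^j|\lambda(\rho)|$. None of these vectors is zero, because by \eqref{EqSphere} the operator $yy^*$ acts on the $j$-th one as
\[
(1-t^{j+1})(t^{j+1}\lambda_r^2-D_r(\lambda))>0.
\]
Under $\Pi_\lambda$, the element $e_rp_\lambda$ is the projection onto their closed span, tensored with $1$. So Proposition \ref{PropBlock} gives
\[
\varphi\big(e_rp_\lambda((1+t)z-C)\big)=c_\lambda|\lambda(\rho)|\sum_{j\geq0}t^j\big((1+t)t^j\lambda_r-\lambda_r-\lambda'_r\big)=-\frac{c_\lambda|\lambda(\rho)|\lambda'_r}{1-t}.
\]
The same formula holds with $\lambda$ and $\lambda'$ interchanged. By Proposition \ref{PropKey} and \eqref{EqSym}, we may take $n=e_r(p_\lambda+p_{\lambda'})$ in \eqref{EqMoment}. Since $|\lambda(\rho)/\lambda_r|=|\lambda'(\rho)/\lambda'_r|$, we obtain
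\[
c_\lambda|\lambda_r|\lambda'_r+c_{\lambda'}|\lambda'_r|\lambda_r=0.
\]
As $\lambda_r$ and $\lambda'_r$ have opposite signs, $c_{\lambda'}=c_\lambda>0$.
\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{TheoGeneral}
Assume that $a_\rho$ is non-zero in some $x$-representation. Then $\Lambda$ is a single equivalence class in $\mbX$ for sign changes, and
\[
M\cong\Big(\bigoplus_{\lambda\in\Lambda}B(\Hsp_\lambda)\Big)\vt L^\infty(T_*),\qquad\varphi=\frac{\bigoplus_{\lambda\in\Lambda}\Tr(A_\lambda\,-)}{\sum_{\lambda\in\Lambda}\Tr(A_\lambda)}\otimes\int_{T_*}.
\]
Every irreducible $x$-representation $\pi$ with $\pi(a_\rho)\neq0$ is equivalent to $\pi_\lambda(g\act-)$ for some $\lambda\in\Lambda$ and $g\in T_*$.
\end{Theorem}

\begin{proof}
The first sentence of the conclusion combines Propositions \ref{PropFinite}, \ref{PropBlock} and \ref{PropEqual}.

By \eqref{EqNorm}, $\pi$ extends to the norm closure of $\mcO$ in $M$, which is a C$^*$-subalgebra of $\bigoplus_\lambda C(T_*,B(\Hsp_\lambda))$. So $\pi$ is contained in the restriction of an irreducible representation of this larger algebra. That representation does not vanish on the ideal of compact-valued functions, since the ideal contains $a_\rho$. It is therefore evaluation at a point $(\lambda,g)$. Its restriction $\pi_\lambda(g\act-)$ is irreducible, and hence equivalent to $\pi$.
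\end{proof}

\begin{Theorem}\label{TheoMain}
Let $\nu$ be a twisting datum and let $x$ be admissible. There is a unique positive $\lambda_x\in\mbX$ which is the highest weight of an $x$-representation. The set $W_\nu^-$ is in bijection with $W_\nu/W_\nu^+$, the representations $\pi_w=\pi_{w\cdot\lambda_x}$ with $w\in W_\nu^-$ exist and are mutually inequivalent, and
\[
L^\infty_q(O_x^\nu)\cong\Big(\bigoplus_{w\in W_\nu^-}B(\Hsp_{w\cdot\lambda_x})\Big)\vt L^\infty(T/T^\nu).
\]
The operators $A_w=|\pi_w(a_\rho)|$ are of trace class, and the invariant state is given by
\begin{equation}\label{EqMain}
\varphi(f)=\frac{\sum_{w\in W_\nu^-}\int_{T_*}\Tr\big(\pi_w(g\act f)A_w\big)\,dg}{\sum_{w\in W_\nu^-}\Tr(A_w)},\qquad f\in\mcO_q(Z_\nu).
\end{equation}
\end{Theorem}

\begin{proof}
Apply the last part of Theorem \ref{TheoGeneral} to a representation which makes $x$ admissible. As $T$ fixes the $a_{\varpi_r}$ with $r\in I^\tau$, we find that $\Lambda$ contains a positive element $\lambda_x$. Since $\Lambda$ is its class for sign changes, $\Lambda=W_\nu^-\cdot\lambda_x$. By Lemma \ref{LemCosets}, this labels $\Lambda$ bijectively by $W_\nu^-\cong W_\nu/W_\nu^+$, and $\lambda_x$ is the only positive element of $\Lambda$.

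Suppose that a positive $\mu\in\mbX$ is the highest weight of an $x$-representation. Then $\mu(\omega)=\lambda(\omega)g^{\omega-\tau\omega}$ for some $\lambda\in\Lambda$ and $g\in T_*$. Evaluating at $\varpi_s$ for $s\in I^*$ gives $g=1$, so $\mu=\lambda_x$. The remaining claims are those of Theorem \ref{TheoGeneral}.
\end{proof}

\begin{Rem}
For homogeneous $f$, the trace $\Tr(\pi_w(f)A_w)$ vanishes by \eqref{EqComm} unless $\tau(\wt f)=-\wt f$. In that case the integral of $g^{\wt f}$ is $\delta_{\wt f,0}$, both over $T_*$ and over the connected subtorus of $T$ on which $\tau$ acts by inversion. So \eqref{EqMain} agrees with the formula of \cite[Theorem 6.5]{DC20}, which uses the latter torus.
\end{Rem}

\begin{thebibliography}{DCMo24}

\bibitem[Bou68]{Bou68} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[DC20]{DC20} K. De Commer, \emph{Invariant quantum measure on $q$-deformed twisted adjoint orbits}, arXiv:2001.11734.

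\bibitem[DCM20]{DCM20} K. De Commer and M. Matassa, \emph{Quantum flag manifolds, quantum symmetric spaces and their associated universal $K$-matrices}, Adv. Math. \textbf{366} (2020), 107029; arXiv:1809.08471.

\bibitem[DCMo24]{DCMo24} K. De Commer and S. T. Moore, \emph{Representation theory of the reflection equation algebra I: A quantization of Sylvester's law of inertia}, arXiv:2404.03640.

\bibitem[LS91]{LS91} S. Levendorskii and Y. Soibelman, \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. \textbf{139} (1991), 141--170.

\bibitem[Mo25]{Mo25} S. T. Moore, \emph{Representation theory of the reflection equation algebra III: Classification of irreducible representations}, arXiv:2506.16866.

\bibitem[NT13]{NT13} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, Paris, 2013.

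\bibitem[NM90]{NM90} M. Noumi and K. Mimachi, \emph{Quantum $2$-spheres and big $q$-Jacobi polynomials}, Comm. Math. Phys. \textbf{128} (1990), 521--531.

\bibitem[Pod87]{Pod87} P. Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. \textbf{14} (1987), 193--202.

\bibitem[RY01]{RY01} N. Reshetikhin and M. Yakimov, \emph{Quantum invariant measures}, Comm. Math. Phys. \textbf{224} (2001), 399--426.

\bibitem[Ste67]{Ste67} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1967.

\bibitem[Tom15]{Tom15} R. Tomatsu, \emph{Product type actions of $G_q$}, Adv. Math. \textbf{269} (2015), 162--196; arXiv:1302.2335.

\end{thebibliography}

\end{document}
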